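\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{notn}{Notation}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\title{On derived simplicity of self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Liu and Yang proved that connected symmetric algebras are derived simple. We study the same problem for self-injective algebras by means of the order of the Nakayama automorphism in the component group of the automorphism group. If this order is one, the perfect derived category has no nontrivial semi-orthogonal decomposition. If it is two, such decompositions can exist, but we prove that the algebra is still derived simple. This applies to preprojective algebras of Dynkin type, to blocks of $0$-Hecke algebras, and to many skew group algebras of exterior algebras. For arbitrary order, we prove derived simplicity when there are two simple modules, and we exclude all recollements that come from a summand of a tilting complex. The problem for general self-injective algebras is left open.
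\end{abstract}

\maketitle

\section{Introduction}

A recollement presents the derived category of a finite-dimensional algebra $A$ as a gluing of the derived categories of two other algebras. Many invariants of $A$, such as its Grothendieck group and its Hochschild homology, can then be computed from the two pieces. We call $A$ \emph{derived simple} if $D^b(\operatorname{mod}A)$ is not a recollement of $D^b(\operatorname{mod}B)$ and $D^b(\operatorname{mod}C)$ for any nonzero finite-dimensional algebras $B$ and $C$. For this notion and its variants, see \cite{AKLY,HQ}.

Liu and Yang \cite{LY} proved that every connected symmetric algebra is derived simple. The perfect derived category of such an algebra is Calabi--Yau, so all its semi-orthogonal decompositions are orthogonal. For a self-injective algebra the Serre functor is the twist by the Nakayama automorphism, and nontrivial semi-orthogonal decompositions already occur in dimension four (Example \ref{sharp}). One therefore needs a different reason for the two components not to be derived categories of algebras.

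\begin{ques}\label{question}
Is every connected self-injective algebra derived simple?
\end{ques}

The answer is positive for local algebras, since their Grothendieck groups have rank one. Qin proved it for cycle algebras with radical square zero \cite[Proposition 3]{Qin}.

Every self-injective algebra is Morita equivalent to a Frobenius algebra, so we work with the latter. We define the \emph{index} $n(A)$ of a Frobenius algebra as the order of its Nakayama automorphism in the finite group $\Aut(A)/\Aut^0(A)$. Symmetric algebras have index one.

\begin{thm}[= Theorem \ref{indexone} and Corollary \ref{indextwo}]\label{thmA}
Let $A$ be a connected Frobenius algebra.
\begin{enumerate}
\item If $n(A)=1$, then $\per A$ has no nontrivial semi-orthogonal decomposition.
\item If $n(A)\leq 2$, then $A$ is derived simple.
\end{enumerate}
\end{thm}

In Section 4 we apply this to algebras that are in general not even weakly symmetric.

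\begin{cor}[= Theorem \ref{examples}]
Every block of each of the following algebras is derived simple: preprojective algebras of Dynkin type, $0$-Hecke algebras of finite Coxeter groups, and skew group algebras $\Lambda(V)\rtimes G$ with $G\subset GL(V)$ finite and $\det G\subset\{\pm1\}$. The same holds for the blocks of their tensor products.
\end{cor}

The next two theorems need no assumption on the index.

\begin{thm}[= Theorem \ref{twosimples}]
A connected self-injective algebra with two simple modules is derived simple.
\end{thm}

\begin{thm}[= Theorem \ref{summand}]
Let $A$ be a connected self-injective algebra. There is no recollement of $D^b(\operatorname{mod}A)$ by $D^b(\operatorname{mod}B)$ and $D^b(\operatorname{mod}C)$, with $B,C\neq0$, in which $i_*B$ or $j_!C$ is a direct summand of a tilting complex.
\end{thm}

\begin{rem}\
\begin{enumerate}
\item These results do not settle Question \ref{question} in full. The case that remains is that of index at least three and at least three simple modules.
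\item The proofs also exclude recollements of unbounded derived categories in which $i_*B$ is perfect. We do not treat general unbounded recollements. Already for symmetric algebras, these are tied to Tachikawa's second conjecture \cite{CFX}.
\item The invariance under $\Aut^0(A)$ that we use is an analogue of the theorem of Kawatani and Okawa on invariance of semi-orthogonal decompositions under $\operatorname{Pic}^0$ \cite[Theorem 3.9]{KO}. For complexes without self-extensions, such invariance is due to Huisgen-Zimmermann and Saor\'in \cite{HZS} and to Rouquier \cite{Rou}. Using it to change the Serre functor by an element of the identity component is a technique that Lin applied to projective varieties \cite{Lin}. The additional ingredient here is the degree estimate of Proposition \ref{estimate}, which works when semi-orthogonal decompositions do exist.
\end{enumerate}
\end{rem}

\begin{notn}
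Algebras are finite-dimensional over an algebraically closed field $k$ of any characteristic. We write $\per A=K^b(\operatorname{proj}A)$, $D=\Hom_k(-,k)$ and $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$. We write $\Aut^0(A)$ for the identity component of the linear algebraic group $\Aut(A)$, and $\nu=-\otimes_ADA$ for the Nakayama functor.
\end{notn}

\section{Semi-orthogonal decompositions and recollements}

\subsection{Tilting decompositions}

A semi-orthogonal decomposition $\per A=\langle\cP,\cQ\rangle$ is a pair of thick subcategories such that $\Hom(\cQ,\cP)=0$ and every object $X$ lies in a triangle
\begin{equation}\label{triangle}
X_{\cQ}\longrightarrow X\longrightarrow X_{\cP}\longrightarrow X_{\cQ}[1],
\qquad X_{\cQ}\in\cQ,\quad X_{\cP}\in\cP.
\end{equation}
It is nontrivial if $\cP$ and $\cQ$ are both nonzero. The assignments $X\mapsto X_{\cP}$ and $X\mapsto X_{\cQ}$ are exact functors, and $\cQ={}^{\perp}\cP$. In particular $\cP=\thick(A_{\cP})$ and $\cQ=\thick(A_{\cQ})$. Conversely, if $\Hom^*(Q,P)=0$ and $\thick(P\oplus Q)=\per A$, then $\per A=\langle\thick P,\thick Q\rangle$.

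\begin{defn}
A \emph{tilting decomposition} of $\per A$ is a pair $(P,Q)$ of nonzero objects such that
\begin{enumerate}
\item $\Hom(P,P[i])=0=\Hom(Q,Q[i])$ for all $i\neq0$;
\item $\Hom^*(Q,P)=0$ and $\thick(P\oplus Q)=\per A$.
\end{enumerate}
We then write $\cP=\thick P$ and $\cQ=\thick Q$.
\end{defn}

The following lemma is standard and goes back to K\"onig \cite{Koe}. We use the usual notation for a recollement: $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ are adjoint triples, $i_*$ embeds the derived category of $B$, and $j_!$ embeds that of $C$.

\begin{lem}\label{recollement}
Let $B$ and $C$ be nonzero algebras. Suppose that we are given a recollement of $D^b(\operatorname{mod}A)$ by $D^b(\operatorname{mod}B)$ and $D^b(\operatorname{mod}C)$, or a recollement of the unbounded derived categories in which $i_*B$ is perfect. Then $(i_*B,j_!C)$ is a tilting decomposition of $\per A$.
\end{lem}

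\begin{proof}
The vanishing conditions hold because $i_*$ and $j_!$ are fully faithful and $j^*i_*=0$.

In the bounded case, an object $X$ is perfect if and only if $\Hom^*(X,Y)$ is finite-dimensional for every $Y$. Hence an exact functor with a right adjoint preserves perfect objects. This applies to $i^*$, $i_*$, $j_!$ and $j^*$. So $i_*B$ and $j_!C$ are perfect, and the triangle $j_!j^*A\to A\to i_*i^*A\to$ shows that $A\in\thick(i_*B\oplus j_!C)$.

In the unbounded case, $j_!C$ is compact because $j^*$ preserves coproducts. An object right orthogonal to all shifts of $j_!C$ has the form $i_*Y$. If it is also right orthogonal to all shifts of $i_*B$, then $Y=0$. Thus $i_*B\oplus j_!C$ is a compact generator, and its thick closure is $\per A$.
\end{proof}

\subsection{Top degrees}

For $W,X\in\per A$ we put
$$h_W(X)=\sup\{i\mid \Hom(W,X[i])\neq0\}\in\mathbb Z\cup\{-\infty\}.$$

\begin{lem}\label{degree}
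Let $T\in\per A$ satisfy $\Hom(T,T[i])=0$ for $i\neq0$, and let $\Phi$ be an exact autoequivalence of $\per A$. For $Y\in\thick T$ and $W\in\per A$ we have
$$h_W(\Phi Y)\leq h_T(Y)+h_W(\Phi T).$$
Equality holds if $\End(T)$ is local.
\end{lem}

\begin{proof}
Replacing $W$ by $\Phi^{-1}W$, we may assume $\Phi=\mathrm{id}$. If $Y=0$ or $\Hom^*(W,T)=0$, both sides are $-\infty$. So assume that $Y\neq0$ and that $r=h_W(T)$ is finite.

There is an exact equivalence $K^b(\add T)\simeq\thick T$ extending the inclusion of $\add T$ \cite{Kel}. Represent $Y$ by a complex $\cdots\to Y^{t-1}\to Y^t\to0$ in $\add T$ with $Y^t\neq0$ and with differentials in the radical. The stupid truncations give a spectral sequence
$$E_1^{p,q}=\Hom(W,Y^p[q])\Longrightarrow\Hom(W,Y[p+q]).$$
Therefore $h_W(Y)\leq t+r$, and
\begin{equation}\label{coker}
\Hom(W,Y[t+r])=\operatorname{coker}\bigl(\Hom(W,Y^{t-1}[r])\to\Hom(W,Y^t[r])\bigr).
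\end{equation}
For $W=T$ we have $r=0$, and \eqref{coker} is the cokernel of a radical map to a nonzero projective $\End(T)$-module. It is nonzero, so $t=h_T(Y)$. This proves the inequality.

Suppose that $E=\End(T)$ is local. Then $Y^t=T^{\oplus b}$ with $b>0$. Put $H=\Hom(W,T[r])$, which is a nonzero $E$-module. The image of the map in \eqref{coker} lies in $(\operatorname{rad}E\cdot H)^{\oplus b}$. So the cokernel is nonzero by Nakayama's lemma.
\end{proof}

\subsection{The identity component of the automorphism group}

For $\alpha\in\Aut(A)$, let $\alpha^*$ be the autoequivalence of $\per A$ given by restriction of scalars along $\alpha$.

\begin{lem}\label{connected}
Let $\per A=\langle\cP,\cQ\rangle$ be a semi-orthogonal decomposition, and let $\alpha\in\Aut^0(A)$.
\begin{enumerate}
\item We have $\alpha^*\cQ=\cQ$.
\item If the decomposition comes from a tilting decomposition $(P,Q)$, then $h_Q(\alpha^*Q)\leq0$.
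\end{enumerate}
\end{lem}

\begin{proof}
Put $G=\Aut^0(A)$. We use two observations.

First, let $X$ and $Y$ be bounded complexes of finitely generated projective modules. Let $A$ act on $Y\otimes_k\mathcal O_G$ through the universal automorphism. Then $\Hom_A^\bullet(X,Y\otimes_k\mathcal O_G)$ is a bounded complex of vector bundles on $G$, and its fibre at $\alpha$ is $\Hom^\bullet_A(X,\alpha^*Y)$. By semicontinuity, the vanishing of $\Hom(X,\alpha^*Y[i])$ for all $i$ in a given set is an open condition on $\alpha$.

Second, a nonempty open subset $U\subset G$ that is closed under multiplication equals $G$. Indeed, $G$ is irreducible, so $U$ meets $gU^{-1}$ for every $g\in G$.

(1) Choose objects $P,Q$ with $\cP=\thick P$ and $\cQ=\thick Q$. The condition $\alpha^*\cQ\subset\cQ$ is equivalent to $\Hom^*(Q,(\alpha^{-1})^*P)=0$. It is open, it holds for $\alpha=1$, and it is preserved under products. So it holds on $G$. Applying this to $\alpha^{-1}$ gives equality.

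(2) The condition $h_Q(\alpha^*Q)\leq0$ is open and holds for $\alpha=1$. Suppose that it holds for $\alpha$ and $\beta$. By (1) we have $\beta^*Q\in\thick Q$, so Lemma \ref{degree} gives
$$h_Q(\alpha^*\beta^*Q)\leq h_Q(\beta^*Q)+h_Q(\alpha^*Q)\leq0.$$
Hence the condition holds on $G$.
\end{proof}

\section{General theory for the nonexistence of recollements}

In this section $A$ is a connected Frobenius algebra. The functor $\nu$ is an autoequivalence of $\per A$, and we have Serre duality
\begin{equation}\label{serre}
\Hom(Y,\nu X)\cong D\Hom(X,Y).
\end{equation}
Moreover $\nu\cong\sigma^*$, where $\sigma$ is the Nakayama automorphism or its inverse, according to convention. It is well defined up to an inner automorphism. The unit group of $A$ is connected, so inner automorphisms lie in $\Aut^0(A)$. Thus the index
$$n(A)=\min\{n\geq1\mid\sigma^n\in\Aut^0(A)\}$$
is well defined and finite.

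\subsection{Index one}

\begin{lem}\label{gluing}
If $\per A=\langle\cP,\cQ\rangle$ is nontrivial, then $\Hom(\cP,\cQ)\neq0$.
\end{lem}

\begin{proof}
Otherwise the triangle \eqref{triangle} for $X=A$ splits, and
$$A\cong\End(A)\cong\End(A_{\cP})\times\End(A_{\cQ}).$$
Both factors are nonzero, because $A_{\cP}$ and $A_{\cQ}$ generate $\cP$ and $\cQ$. This contradicts the connectedness of $A$.
\end{proof}

\begin{thm}\label{indexone}
If $n(A)=1$, then $\per A$ has no nontrivial semi-orthogonal decomposition.
\end{thm}

\begin{proof}
Let $\per A=\langle\cP,\cQ\rangle$. By \eqref{serre} we have $\Hom(\cP,\nu\cQ)=0$, and by Lemma \ref{connected}(1) we have $\nu\cQ=\cQ$. Now apply Lemma \ref{gluing}.
\end{proof}

\subsection{The degree estimate}

Let $(P,Q)$ be a tilting decomposition of $\per A$. By Lemma \ref{gluing}, the graded space $\Hom^*(P,Q)$ is nonzero. Let $c\leq d$ be its lowest and highest nonzero degrees, so that $d=h_P(Q)$. Serre duality gives
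\begin{equation}\label{four}
h_P(\nu Q)=-\infty,\qquad h_P(\nu P)=h_Q(\nu Q)=0,\qquad h_Q(\nu P)=-c.
\end{equation}

\begin{prop}\label{estimate}
For $X\in\per A$ put $m(X)=\max\{h_P(X),\,h_Q(X)+d-1\}$. Then
$$h_P(\nu X)\leq m(X),\qquad h_Q(\nu X)\leq\max\{h_Q(X),\,m(X)-c\}.$$
\end{prop}

\begin{proof}
Since $\Hom^*(Q,X_{\cP})=0$, we have $h_Q(X_{\cQ})=h_Q(X)$. Lemma \ref{degree} then gives $h_P(X_{\cQ})\leq h_Q(X)+d$. The exact sequence
\begin{equation}\label{les1}
\Hom(P,X[i])\to\Hom(P,X_{\cP}[i])\to\Hom(P,X_{\cQ}[i+1])\to\Hom(P,X[i+1])
\end{equation}
shows that $h_P(X_{\cP})\leq m(X)$.

Now apply $\nu$ to the triangle \eqref{triangle}. By \eqref{four} we have $\Hom^*(P,\nu X_{\cQ})=0$. Hence, by Lemma \ref{degree},
$$h_P(\nu X)=h_P(\nu X_{\cP})\leq h_P(X_{\cP})+h_P(\nu P)\leq m(X).$$
In the same way, Lemma \ref{degree} and \eqref{four} give
$$h_Q(\nu X_{\cQ})\leq h_Q(X),\qquad h_Q(\nu X_{\cP})\leq m(X)-c.$$
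The second inequality of the proposition follows.
\end{proof}

The term $-1$ in $m(X)$ is essential. It makes the Serre functor lower the top degree of the gluing, while Lemma \ref{connected} prevents a net drop after $n(A)$ steps.

\begin{thm}\label{criterion}
Let $(P,Q)$ be a tilting decomposition of $\per A$, and let $T$ be either $P$ or $Q$. Then there are integers $i>0$ and $2\leq j\leq n(A)-1$ such that
$$\Hom(T,\nu^jT[i])\neq0.$$
\end{thm}

\begin{proof}
Put $n=n(A)$, and first let $T=Q$. Suppose that the statement fails. Together with \eqref{four}, this gives $h_Q(\nu^jQ)\leq0$ for $1\leq j\leq n-1$. For these $j$, Proposition \ref{estimate} yields
$$h_P(\nu^{j+1}Q)\leq\max\{h_P(\nu^jQ),\,d-1\}.$$
Starting from $h_P(\nu Q)=-\infty$, we obtain $h_P(\nu^nQ)\leq d-1$.

Put $Y=\nu^{-n}Q$. Since $\sigma^{-n}\in\Aut^0(A)$, Lemma \ref{connected} gives $Y\in\thick Q$ and $h_Q(Y)\leq0$. By Lemma \ref{degree},
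$$d=h_P(Q)=h_P(\nu^nY)\leq h_Q(Y)+h_P(\nu^nQ)\leq d-1.$$
This is a contradiction.

For $T=P$ we use the anti-equivalence $(-)^\vee=\Hom_A(-,A)$ from $\per A$ to $\per A^{\mathrm{op}}$. The pair $(Q^\vee,P^\vee)$ is a tilting decomposition of $\per A^{\mathrm{op}}$. The Nakayama automorphisms of $A$ and $A^{\mathrm{op}}$ are mutually inverse, so $n(A^{\mathrm{op}})=n$. An anti-equivalence takes a Serre functor to the inverse of a Serre functor, so
$$\Hom(P^\vee,\nu^j(P^\vee)[i])\cong\Hom(\nu^{-j}P,P[i])\cong\Hom(P,\nu^jP[i]).$$
The first case, applied to $A^{\mathrm{op}}$, finishes the proof.
\end{proof}

\begin{cor}\label{indextwo}
If $n(A)\leq2$, then $\per A$ has no tilting decomposition. In particular $A$ is derived simple.
\end{cor}

\begin{proof}
There is no integer $j$ with $2\leq j\leq n(A)-1$. Apply Theorem \ref{criterion} and Lemma \ref{recollement}.
\end{proof}

\begin{cor}\label{amplitude}
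Whatever the index, a tilting decomposition satisfies $d-c\geq2$.
\end{cor}

\begin{proof}
Suppose that $d-c\leq1$. By Proposition \ref{estimate}, the pair of inequalities
$$h_P(X)\leq d-1,\qquad h_Q(X)\leq0$$
is preserved when $X$ is replaced by $\nu X$. It holds for $X=\nu Q$ by \eqref{four}. Hence $h_Q(\nu^jQ)\leq0$ for all $j\geq1$, contrary to Theorem \ref{criterion}.
\end{proof}

\section{Examples}

\subsection{Algebras of index at most two}

\begin{lem}\label{permanence}
The class of Frobenius algebras of index at most two is closed under tensor products and under passing to blocks.
\end{lem}

\begin{proof}
The Nakayama automorphism of $A\otimes A'$ is the tensor product of those of the factors. The image of the connected group $\Aut^0(A)\times\Aut^0(A')$ lies in $\Aut^0(A\otimes A')$. This proves the first claim.

Let $e$ be a central idempotent of $A$. It is fixed by $\Aut^0(A)$, since there are only finitely many central idempotents. So restriction maps $\Aut^0(A)$ into $\Aut^0(eA)$. The Nakayama automorphism fixes the centre and restricts to that of $eA$. This proves the second claim.
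\end{proof}

\begin{thm}\label{examples}
Let $A$ be a tensor product of finitely many algebras from the following list. Then every block of $A$ is derived simple.
\begin{enumerate}
\item Symmetric algebras.
\item Preprojective algebras of Dynkin type.
\item $0$-Hecke algebras of finite Coxeter groups.
\item Skew group algebras $\Lambda(V)\rtimes G$, where $G\subset GL(V)$ is finite and $\det G\subset\{\pm1\}$.
\item Skew group algebras $\Lambda_q\rtimes G$, where
$$\Lambda_q=k\langle x_1,\dots,x_r\rangle/(x_i^2,\ x_ix_j-q_{ij}x_jx_i\ (i<j)),\qquad q_{ij}\in k^\times,$$
and $G$ is a finite group of diagonal matrices with $\det G\subset\{\pm1\}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{permanence} and Corollary \ref{indextwo}, it suffices to show that each algebra in the list has index at most two.

In (1) the Nakayama automorphism is inner. In (2) its square is inner by \cite[Section 4]{BBK}. In (3) it is the involution $T_w\mapsto T_{w_0ww_0}$, where $w_0$ is the longest element \cite[Section 4]{Fay}.

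In (4) and (5), the coefficient of $x_1\cdots x_r\otimes1$ is a Frobenius form, where in (4) the $x_i$ are a basis of $V$. Its Nakayama automorphism has the form
$$x_i\mapsto\lambda_ix_i,\qquad g\mapsto\det(g)^{\pm1}g,$$
with $\lambda_i\in k^\times$. In (4) we have $\lambda_i=(-1)^{r-1}$, so the square is the identity. In (5) the square fixes $G$ and rescales the $x_i$. It therefore lies in the image of the connected group $(k^\times)^r$.
\end{proof}

\begin{rem}
In (5) the $\lambda_i$ are monomials in the $q_{ij}^{\pm1}$. For $r\geq2$ and general parameters, no positive power of the Nakayama automorphism is inner. So it matters that the index is defined modulo $\Aut^0(A)$ and not only modulo inner automorphisms.
\end{rem}

\begin{eg}\label{sharp}
Let $A$ be the preprojective algebra of type $A_2$, given by the quiver $1\rightleftarrows2$ with all paths of length two equal to zero. The projective module $Q=e_1A$ has $\Hom^*(Q,Q)=k$. The cones of the evaluation maps $\Hom^*(Q,X)\otimes Q\to X$ give a decomposition $\per A=\langle Q^\perp,\thick Q\rangle$. It is nontrivial, since $K_0(\per A)$ has rank two. Thus Theorem \ref{indexone} does not extend to index two. Corollary \ref{indextwo} says that $Q^\perp$ has no tilting object.
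\end{eg}

\subsection{Algebras with two simple modules}

When the endomorphism algebras of $P$ and $Q$ are local, Lemma \ref{degree} is an equality. We can then compute the top degrees along the orbit of $Q$ exactly.

\begin{thm}\label{twosimples}
Let $A$ be a connected self-injective algebra with two simple modules. Then $\per A$ has no tilting decomposition. In particular $A$ is derived simple.
\end{thm}

\begin{proof}
We may assume that $A$ is Frobenius. Let $(P,Q)$ be a tilting decomposition. We have
$$\mathbb Z^2=K_0(\per A)=K_0(\per\End(P))\oplus K_0(\per\End(Q)).$$
So each of $\End(P)$ and $\End(Q)$ has one simple module. After removing repeated summands of $P$ and $Q$, both algebras are local. After shifting $Q$, we have $d=0$. Then $c\leq-2$ by Corollary \ref{amplitude}.

We claim that if $v=h_Q(X)$ is finite and $h_P(X)<v$, then
\begin{equation}\label{exact}
h_P(\nu X)=v-1,\qquad h_Q(\nu X)=v-1-c.
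\end{equation}
By the equality in Lemma \ref{degree}, we have $h_P(X_{\cQ})=v$. Consider \eqref{les1}. For $i\geq v$ it gives $\Hom(P,X_{\cP}[i])=0$. For $i=v-1$ it shows that $\Hom(P,X_{\cP}[v-1])$ surjects onto $\Hom(P,X_{\cQ}[v])\neq0$. Hence $h_P(X_{\cP})=v-1$. Using Lemma \ref{degree} and \eqref{four} again, we get
$$h_P(\nu X)=h_P(\nu X_{\cP})=v-1,\qquad h_Q(\nu X_{\cP})=v-1-c,\qquad h_Q(\nu X_{\cQ})=v.$$
By the last equality, the map $\Hom(Q,\nu X[i])\to\Hom(Q,\nu X_{\cP}[i])$ is bijective for $i>v$. Since $v-1-c>v$, this proves \eqref{exact}.

By \eqref{exact}, the object $\nu X$ again satisfies the hypothesis of the claim. By \eqref{four}, the object $X=\nu Q$ satisfies it. Therefore $\Hom^*(P,\nu^jQ)\neq0$ for all $j\geq2$.

On the other hand, let $n=n(A)$. Lemma \ref{connected}(1) gives $\nu^nQ\in\cQ$, so $\Hom^*(P,\nu^{n+1}Q)=0$ by Serre duality. This is a contradiction.
\end{proof}

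\section{Application to tilting complexes and idempotents}

The most common recollements have $j^*=\Hom_A(eA,-)$ for an idempotent $e$, possibly after replacing $A$ by a derived equivalent algebra. For these, $j_!C$ is a direct summand of a tilting complex. We show that this never happens over a connected self-injective algebra, without assuming that the ideal $AeA$ is stratifying.

\begin{thm}\label{summand}
Let $A$ be a connected self-injective algebra. There is no tilting decomposition $(P,Q)$ of $\per A$ in which $P$ or $Q$ is a direct summand of a tilting complex. Hence there is no recollement as in Lemma \ref{recollement} in which $i_*B$ or $j_!C$ is such a summand.
\end{thm}

\begin{proof}
We may assume that $A$ is Frobenius. Let $T$ be a tilting complex and put $A'=\End(T)$. Over an algebraically closed field, an algebra derived equivalent to a self-injective algebra is self-injective \cite[Theorem 2.1]{ANR}. So the Serre functor of $\per A'$ preserves $\add A'$. The equivalence $\per A'\simeq\per A$ sends $A'$ to $T$ and commutes with the Serre functors. Hence $\nu^jT\in\add T$ for all $j\geq0$.

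It follows that every direct summand $T'$ of $T$ satisfies $\Hom(T',\nu^jT'[i])=0$ for all $j\geq0$ and $i\neq0$. By Theorem \ref{criterion}, such a summand can be neither $P$ nor $Q$.
\end{proof}

\begin{cor}
Suppose that a connected Frobenius algebra $A$ is not derived simple. Then $A$ has index at least three and at least three simple modules. Moreover, in any nontrivial recollement of $D^b(\operatorname{mod}A)$ by bounded derived categories of algebras, neither $i_*B$ nor $j_!C$ can be completed to a tilting complex, and the highest and lowest nonzero degrees of $\Hom^*(i_*B,j_!C)$ differ by at least two.
\end{cor}

\begin{proof}
Combine Lemma \ref{recollement} with Corollaries \ref{indextwo} and \ref{amplitude} and Theorems \ref{twosimples} and \ref{summand}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANR} S.~Al-Nofayee and J.~Rickard, \emph{Rigidity of tilting complexes and derived equivalence for self-injective algebras}, arXiv:1311.0504.

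\bibitem{AKLY} L.~Angeleri H\"ugel, S.~Koenig, Q.~Liu and D.~Yang, \emph{Ladders and simplicity of derived module categories}, J. Algebra \textbf{472} (2017), 15--66.

\bibitem{BBK} S.~Brenner, M.~C.~R.~Butler and A.~D.~King, \emph{Periodic algebras which are almost Koszul}, Algebr. Represent. Theory \textbf{5} (2002), 331--367.

\bibitem{CFX} H.~Chen, M.~Fang and C.~Xi, \emph{Tachikawa's second conjecture, derived recollements, and gendo-symmetric algebras}, Compos. Math. \textbf{160} (2024).

\bibitem{Fay} M.~Fayers, \emph{$0$-Hecke algebras of finite Coxeter groups}, J. Pure Appl. Algebra \textbf{199} (2005), 27--41.

\bibitem{HQ} Y.~Han and Y.~Qin, \emph{Reducing homological conjectures by $n$-recollements}, arXiv:1410.3223.

\bibitem{HZS} B.~Huisgen-Zimmermann and M.~Saor\'in, \emph{Geometry of chain complexes and outer automorphisms under derived equivalence}, Trans. Amer. Math. Soc. \textbf{353} (2001), 4757--4777.

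\bibitem{KO} K.~Kawatani and S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00564.

\bibitem{Kel} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem{Koe} S.~K\"onig, \emph{Tilting complexes, perpendicular categories and recollements of derived module categories of rings}, J. Pure Appl. Algebra \textbf{73} (1991), 211--232.

\bibitem{Lin} X.~Lin, \emph{On nonexistence of semi-orthogonal decompositions in algebraic geometry}, arXiv preprint, 2021.

\bibitem{LY} Q.~Liu and D.~Yang, \emph{Blocks of group algebras are derived simple}, Math. Z. \textbf{272} (2012), 913--920.

\bibitem{Qin} Y.~Qin, \emph{Jordan--H\"older theorems for derived categories of derived discrete algebras}, arXiv:1506.08266.

\bibitem{Rou} R.~Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu \textbf{10} (2011), 713--751.

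\end{thebibliography}

\end{document}
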